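# A finite Barwick–Kan theorem for marked $n$-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which $\pi$-finite $\infty$-categories are localizations of finite marked $n$-categories. They are exactly those whose idempotent completion is an $n$-truncated object of $\mathrm{Cat}_\infty$. We further show that localization identifies the homotopy theory of their finite presentations with the corresponding full subcategory of $\mathrm{Cat}_\infty$. For $n=1$ and $n=2$, this describes the $\pi$-finite $\infty$-categories presented by finite categories and by finite strict 2-categories with weak equivalences. The second class is strictly larger than the first.

**Contents.** Introduction · 1. Preliminaries · 2. A finite model for the category of simplices · 3. Detecting maps · 4. The main theorem · 5. Corollaries and applications · 6. Two open problems

## Introduction

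### Towards finite presentations

Quillen's Theorem A, and its generalization Theorem A$^\dagger$ due to Abellán García and Stern [AS1], allow one to study $\infty$-categories through strict categories and 2-categories with marked morphisms. How much can such presentations express?

If infinite presentations are allowed, they express everything, and 2-morphisms are never needed. Barwick and Kan [BK] proved that marked categories model the homotopy theory of all $\infty$-categories. The standard presentations, however, are categories of simplices, which are infinite even for very small inputs. This paper concerns presentations with finitely many cells.

Call an $\infty$-category *$\pi$-finite* if it has finitely many equivalence classes of objects and its mapping spaces are $\pi$-finite. For these $\infty$-categories we answer the question completely.

**Theorem I.** *Let $n\ge 1$. A $\pi$-finite $\infty$-category $\mathcal E$ is the localization of a finite marked $n$-category if and only if*

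1. *the mapping spaces of $\mathcal E$ are $n$-truncated, and*
2. *the space $\mathrm{Aut}(z)$ is $(n-1)$-truncated for every object $z$ of the idempotent completion of $\mathcal E$.*

We call such an $\mathcal E$ *$n$-admissible*. Here $n$-categories are weak, and their cells need not be invertible. For $n\le2$ they may be taken to be strict.

An $(n,1)$-category has $(n-1)$-truncated mapping spaces. Theorem I thus says that a finite presentation can create exactly one further level of homotopy, and only away from the automorphisms of retracts. The result extends from objects to functors and all their higher homotopies.

**Theorem II (Finite Barwick–Kan theorem).** *Consider the finite marked $n$-categories with $\pi$-finite localization. Inverting the functors which induce equivalences on localizations yields the full subcategory of $\mathrm{Cat}_\infty$ on the $n$-admissible $\infty$-categories.*

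For sufficiency in Theorem I, we replace the category of simplices by an $\infty$-category of *reduced chains*, which have bounded length. An object of our presentation records a reduced future and a reduced past. We show that these two records together determine the top homotopy group at every morphism.

For necessity, we prove a nilpotence theorem for the cohomology of homotopy colimits. We apply it to the factorizations of a morphism selected by Ramsey's theorem, and conclude with a count based on Lannes' theory.

### Applications

For $n=1$ the criterion can be checked by inspection.

**Theorem III.** *A $\pi$-finite $\infty$-category is the localization of a finite marked category if and only if it is a $(2,1)$-category with the following property: for every 1-morphism $e$ with $ee\cong e$ and every 2-automorphism $\theta$ of $e$, the whiskered 2-morphism $e\theta e$ is an identity.*

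For $n=2$ we find that the marked 2-categories of [AS1] are more expressive than marked categories once both are required to be finite. This happens even for $\infty$-categories whose classifying space and automorphism spaces are all contractible (Example 5.2).

We also obtain an approximation theorem. Every functor from the localization of a finite marked category to a 1-admissible $\infty$-category is presented by a span of finite marked categories whose backward leg satisfies the hypotheses of Theorem A$^\dagger$.

### Relation to earlier work

The cofinality conjecture of [AS1] has been proved in [AS2]. See also [AHM, Theorem 5.5.13], and [GHe] for higher dimensions. Those results test a given functor, whereas we ask whether a suitable functor with finite source exists. The realization of finite complexes by finite monoids is studied in [BB]. We know of no earlier characterization of the $\pi$-finite localizations of finite categories.

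Several ingredients adapt known ideas. Reduced chains are modelled on the Rhodes expansion of a semigroup [Ti]. Our criterion for localizations is the Key Lemma of Hinich [Hi1], in the form provided by Mazel-Gee [MG]. The nilpotence theorem is in the spirit of Quillen's theorem for groups [Qu]; compare [Xu] for transporter categories. Lemma 3.5 is a categorical analogue of Stong's rigidity results for finite $H$-spaces [St].

## 1. Preliminaries

We use [HTT] for $\infty$-categories, and regard $(\infty,n)$-categories as $\infty$-categories enriched in $(\infty,n-1)$-categories [GH]. All fibres, limits and colimits are homotopical.

We write $h\mathcal E$ for the homotopy category, $\mathcal E^\simeq$ for the space of objects, $|\mathcal E|$ for the classifying space, and $\mathrm{Kar}(\mathcal E)$ for the idempotent completion. A space is *$\pi$-finite* if it is truncated and has finitely many components and finite homotopy groups.

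### 1.1 Finite $n$-categories

**Definition 1.1.** A *finite 0-category* is a finite set. For $n\ge1$, a *finite $n$-category* is an $(\infty,n)$-category with finitely many equivalence classes of objects, whose hom-objects are finite $(n-1)$-categories. It is a *finite $(n,1)$-category* if its hom-objects are spaces.

Every strict $n$-category with finitely many cells determines a finite $n$-category.

**Lemma 1.2.**

1. *If $\mathbb A$ is a finite $n$-category, then $\mathbb A^\simeq$ is a $\pi$-finite $n$-type. Every $\pi$-finite $n$-type is a finite $n$-category.*
2. *A retract of a finite $n$-category is a finite $n$-category.*
3. *If $\mathbb A\to X$ is a functor to a $\pi$-finite $n$-type whose fibres are finite $n$-categories, then $\mathbb A$ is a finite $n$-category.*
4. *A fibre product of two finite $n$-categories over a finite $(n+1)$-category is a finite $n$-category.*

*Proof.* All four statements are clear for $n=0$. In general one applies the statement for $n-1$ to hom-objects. In (3), a hom-object of $\mathbb A$ maps to a path space of $X$, and the fibres of this map are hom-objects of a fibre of $\mathbb A\to X$. In (4), there are finitely many classes of objects because the space of objects is $\pi$-finite by (1). ∎

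In particular, the underlying $\infty$-category of a finite $n$-category is $\pi$-finite.

### 1.2 Idempotents and spheres

We will often use that every element of a finite monoid has an idempotent power.

**Lemma 1.3.** *If $\mathcal E$ is $\pi$-finite, then so is $\mathrm{Kar}(\mathcal E)$, and idempotents split in $h\mathrm{Kar}(\mathcal E)$.*

*Proof.* A retract of $x$ is determined up to equivalence by an idempotent of $x$ in $h\mathcal E$. Mapping spaces between retracts are retracts of mapping spaces. This gives the first claim, so we may assume $\mathcal E=\mathrm{Kar}(\mathcal E)$.

Let $e\colon x\to x$ satisfy $ee\simeq e$, and let $P$ be the colimit of $x\xrightarrow{e}x\xrightarrow{e}\cdots$ in presheaves. The structure maps $r_j\colon x\to P$ satisfy $r_j\simeq r_{j+1}e$. Hence they are all homotopic to one map $r$, and $re\simeq r$. The homotopy $ee\simeq e$ defines $i\colon P\to x$ with $ir\simeq e$. Put $\theta=ri$, so that $\theta r\simeq r$ and $\theta\theta\simeq\theta$.

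For every $z$, the homotopy sets of $P(z)$ are sequential colimits of finite sets of bounded size. They are therefore finite, and each is the image of a single stage. From $\theta r_j\simeq r_j$ we see that $\theta$ is the identity on $\pi_0$, and is surjective, hence bijective, on homotopy groups. Thus $\theta$ is an idempotent equivalence. So $\theta\simeq\mathrm{id}$, and $P$ splits $e$. ∎

**Definition 1.4.** A $\pi$-finite $\infty$-category $\mathcal E$ is *$n$-admissible* if its mapping spaces and the space $\mathrm{Kar}(\mathcal E)^\simeq$ are $n$-truncated.

Equivalently, the Rezk nerve of $\mathrm{Kar}(\mathcal E)$ is levelwise $n$-truncated, that is, $\mathrm{Kar}(\mathcal E)$ is an $n$-truncated object of $\mathrm{Cat}_\infty$.

**Definition 1.5.** Let $m\ge1$. An *$m$-sphere* in a space $X$ is a free homotopy class $S^m\to X$. It is *$p$-torsion* if it represents an element of $\pi_m$ killed by the prime $p$.

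Spheres in the mapping spaces of $\mathcal E$ compose pointwise. They form a category which contains $h\mathcal E$ as the constant spheres. Each sphere *lies over* a morphism of $h\mathcal E$, namely the component containing it.

**Lemma 1.6.** *Let $\mathcal E$ be $\pi$-finite. Then $\pi_m\mathrm{Aut}(z)=0$ for all $z\in\mathrm{Kar}(\mathcal E)$ if and only if $e\sigma e$ is constant for every idempotent $e$ of $h\mathcal E$ and every $m$-sphere $\sigma$ over $e$.*

*Proof.* Split $e=ir$ through $z$. The maps $\rho\mapsto i\rho r$ and $\sigma\mapsto r\sigma i$ exhibit the identity component of $\mathrm{Aut}(z)$ as a retract of the component of $e$. The associated idempotent is $\sigma\mapsto e\sigma e$. ∎

### 1.3 $\infty$-Localizations

**Definition 1.7.** For an $(\infty,n)$-category $\mathbb A$, let $\tau\mathbb A$ be the $\infty$-category with mapping spaces $|\mathbb A(a,b)|$. A *marking* is a collection $W$ of equivalence classes of 1-morphisms which contains the equivalences. The *localization* of $\mathbb A^\dagger=(\mathbb A,W)$ is $L_W(\mathbb A^\dagger)=\tau\mathbb A[W^{-1}]$.

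**Remark 1.8.** A finite 2-category is equivalent to a bicategory with finitely many cells. Its full image under the bicategorical Yoneda embedding is a strict 2-category. This image again has finitely many cells, since transformations and modifications between representables consist of finitely many choices from finite sets.

The Duskin nerve of a strict 2-category presents $\tau\mathbb A$ (cf. [Lu, §4.2]), so $L_W$ agrees with the localization of [AS1]. Our results for $n=2$ are therefore results about finite strict marked 2-categories.

A functor of $\infty$-categories is a *localization* if it exhibits its target as the localization at the morphisms it inverts. It is a *universal localization* if all its base changes are localizations.

Base change to $[1]$ shows that a universal localization is surjective on morphisms. Following it by any localization therefore gives a localization. In particular, universal localizations are closed under composition.

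**Lemma 1.9.** *Let $p\colon\mathcal C\to\mathcal E$ be a functor. Suppose that for every $[k]\to\mathcal E$ the $\infty$-category of lifts $\mathrm{Fun}_{\mathcal E}([k],\mathcal C)$ is weakly contractible. Then $p$ is a universal localization.*

*Proof.* Let $W$ be the class inverted by $p$, and let $\mathrm{Fun}([k],\mathcal C)^W$ be the $\infty$-category of functors and pointwise $W$-transformations. By [MG, Theorem 3.8], the complete Segal space generated by $[k]\mapsto|\mathrm{Fun}([k],\mathcal C)^W|$ is the nerve of $\mathcal C[W^{-1}]$.

The fibres of $|\mathrm{Fun}([k],\mathcal C)^W|\to\mathrm{Map}([k],\mathcal E)$ are the spaces $|\mathrm{Fun}_{\mathcal E}([k],\mathcal C)|$. So this simplicial space is the nerve of $\mathcal E$, and $p$ is a localization. The hypothesis is stable under base change. ∎

**Lemma 1.10.** *A locally Cartesian fibration whose fibres have terminal objects is a universal localization.*

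*Proof.* We show by induction on $k$ that $\mathrm{Fun}_{\mathcal E}([k],\mathcal C)$ has a terminal object. For $k=0$ this is the hypothesis.

For $k>0$, let $f\colon x_0\to x_1$ be the first edge. Then $\mathrm{Fun}_{\mathcal E}([k],\mathcal C)$ is the comma $\infty$-category $\mathcal C_{x_0}\downarrow G$ of the functor
$$G=f^*\circ\mathrm{ev}_1\colon\mathrm{Fun}_{\mathcal E}(\{1,\dots,k\},\mathcal C)\to\mathcal C_{x_0}.$$
If $t$ is terminal in the source of $G$, then $(t,\mathrm{id}_{Gt})$ is terminal. ∎

**Lemma 1.11.** *Let $\mathcal R\to\mathcal E$ be a universal localization, and let $\mathbb A^\dagger$ be a marked $(\infty,n)$-category with a functor $\mathbb A\to\mathcal E$. Mark those morphisms of $\mathbb A\times_{\mathcal E}\mathcal R$ whose image in $\mathbb A$ is marked. Then the projection to $\mathbb A^\dagger$ induces an equivalence on localizations.*

*Proof.* Classifying spaces commute with base change along maps of spaces. Applying this to hom-objects gives $\tau(\mathbb A\times_{\mathcal E}\mathcal R)\simeq\tau\mathbb A\times_{\mathcal E}\mathcal R$.

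The projection to $\tau\mathbb A$ is a universal localization. Every morphism it inverts is, up to equivalences, a morphism in a fibre, and those are marked. Every morphism of $W$ has a lift, which is marked as well. The two localizations thus have the same universal property. ∎

## 2. A finite model for the category of simplices

Throughout this section $\mathcal E$ is $\pi$-finite. Our goal is the following.

**Theorem 2.1.** *If $\mathcal E$ is $n$-admissible, with $n\ge1$, there is a universal localization $\mathcal R\to\mathcal E$ whose source is a finite $(n,1)$-category.*

### 2.1 Reduced chains

Let $\mathrm{Ch}(\mathcal E)\to\Delta^{\mathrm{op}}$ be the coCartesian fibration classified by $[k]\mapsto\mathrm{Fun}([k],\mathcal E)$. Its objects are chains $s\colon[k]\to\mathcal E$. A morphism from $s$ to $s'\colon[k']\to\mathcal E$ consists of a monotone map $\alpha\colon[k']\to[k]$ and a natural transformation $\eta\colon s\alpha\to s'$. We write $s_{0i}\colon s(0)\to s(i)$ for the morphisms of $s$ starting at $s(0)$.

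A simplex of $\mathrm{Ch}(\mathcal E)$ is a string $[k_0]\leftarrow\cdots\leftarrow[k_r]$ together with a functor from its Grothendieck construction to $\mathcal E$ ([HTT, 3.2.2.13], [GHN, §7]). Restricting to the vertices $0\in[k_i]$ defines a functor
$$p\colon\mathrm{Ch}(\mathcal E)\to\mathcal E,\qquad s\mapsto s(0),\qquad(\alpha,\eta)\mapsto\eta_0\circ s_{0\alpha(0)}.$$

For morphisms $g,g'$ of $h\mathcal E$ with a common source, write $g\sim g'$ if $g'=ug$ and $g=u'g'$ for some $u,u'$. This relation is preserved by precomposition.

**Definition 2.2.** A chain $s$ is *reduced* if the morphisms $s_{00},\dots,s_{0k}$ lie in distinct $\sim$-classes. The subcategory $\mathrm{Red}(\mathcal E)\subset\mathrm{Ch}(\mathcal E)$ consists of the reduced chains and those morphisms $(\alpha,\eta)\colon s\to s'$ for which
$$s_{0\alpha(j)}\sim s'_{0j}\circ f\quad\text{for all }j,\qquad\text{where }f=p(\alpha,\eta).\tag{2.1}$$

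Condition (2.1) holds for equivalences. It is closed under composition because $\sim$ is preserved by precomposition. Reduced chains have bounded length, so $\mathrm{Red}(\mathcal E)$ is $\pi$-finite.

Let $s,s'$ be reduced chains starting at $x,y$, and regard them as chains in $\mathcal E_{x/}$ and $\mathcal E_{y/}$. For $f\colon x\to y$, let $\mathrm{Map}^f(s,s')$ be the fibre over $f$ of the mapping space in $\mathrm{Red}(\mathcal E)$. Since $s$ is reduced, at most one $\alpha$ satisfies (2.1). If there is none, the fibre is empty. Otherwise
$$\mathrm{Map}^f(s,s')\simeq\mathrm{Nat}(s\alpha,f^*s'),\tag{2.2}$$
the space of natural transformations between functors $[k']\to\mathcal E_{x/}$.

**Proposition 2.3.** *The functor $p\colon\mathrm{Red}(\mathcal E)\to\mathcal E$ is a locally Cartesian fibration whose fibres have terminal objects.*

*Proof.* By (2.2), the chain of length zero at $x$ is terminal in the fibre over $x$.

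Let $f\colon x\to y$, and let $s'\colon[k']\to\mathcal E$ be a reduced chain starting at $y$. Consider the chain
$$t=(\mathrm{id}_x\to f\to s'_{01}f\to\cdots\to s'_{0k'}f)\colon[k'+1]\to\mathcal E_{x/}.$$
The $\sim$-classes of its entries cut $[k'+1]$ into intervals. Let $\pi\colon[k'+1]\to[l]$ collapse these intervals. Let $\iota$ be the left adjoint of $\pi$, which selects their least elements. Then $t\iota$ is a reduced chain starting at $x$. The counit $t\iota\pi\to t$, restricted to the positive vertices, is a morphism $\phi\colon t\iota\to s'$ over $f$.

We check that $\phi$ is locally Cartesian. Let $s\colon[k]\to\mathcal E_{x/}$ be a reduced chain starting at $x$. Both $\mathrm{Map}^{\mathrm{id}}(s,t\iota)$ and $\mathrm{Map}^f(s,s')$ are empty unless every class occurring in $t$ also occurs in $s$. In that case let $\beta\colon[l]\to[k]$ be the monotone map matching the classes. By (2.2), composition with $\phi$ is the composite
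$$\mathrm{Nat}(s\beta,t\iota)\longrightarrow\mathrm{Nat}(s\beta\pi,t)\longrightarrow\mathrm{Nat}(s\beta\pi|_{>0},\,t|_{>0}).$$
The first map is an equivalence because $\pi^*$ is left adjoint to $\iota^*$. The second is an equivalence because $s\beta\pi(0)=\mathrm{id}_x$ is initial in $\mathcal E_{x/}$. ∎

**Lemma 2.4.** *Let $\sigma$ be a sphere over $f\colon x\to y$ which is the image of a sphere in a mapping space of $\mathrm{Red}(\mathcal E)$. Then $\sigma=\lambda f$ for some sphere $\lambda$ in $\mathcal E(y,y)$.*

*Proof.* By the formula for $p$, we have $\sigma=\rho g$ for a sphere $\rho$ and the fixed morphism $g=s_{0\alpha(0)}$. Condition (2.1) for $j=0$ gives $g=uf$ for some $u$. Take $\lambda=\rho u$. ∎

### 2.2 Recording the future and the past

**Construction 2.5.** We factor $p$ as
$$\mathrm{Red}(\mathcal E)\to\mathcal R^+\to\mathcal E.$$
The first functor is essentially surjective, and it replaces each space $\mathrm{Map}^f(s,s')$ by its $(n-1)$-truncation.

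To construct this factorization, let $X_\bullet$ and $E_\bullet$ be the Rezk nerves of $\mathrm{Red}(\mathcal E)$ and $\mathcal E$. Truncate the fibres of the maps
$$X_k\to E_k\times_{E_0^{k+1}}X_0^{k+1}.$$
Truncation preserves products, so the result is a Segal space. We let $\mathcal R^+$ be its completion.

The equivalences which express Proposition 2.3 are preserved by truncation. Hence $\mathcal R^+\to\mathcal E$ is again a locally Cartesian fibration whose fibres have terminal objects. By Lemma 1.10 it is a universal localization.

Applying the construction to $\mathcal E^{\mathrm{op}}$ and taking opposites gives a second universal localization $\mathcal R^-\to\mathcal E$. Both $\mathcal R^+$ and $\mathcal R^-$ are $\pi$-finite.

*Proof of Theorem 2.1.* Put $\mathcal R=\mathcal R^+\times_{\mathcal E}\mathcal R^-$. It is $\pi$-finite, and $\mathcal R\to\mathcal R^+\to\mathcal E$ is a composite of universal localizations. We must show that the mapping spaces of $\mathcal R$ are $(n-1)$-truncated.

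Each map $\mathcal R(a,b)\to\mathcal E(x,y)$ has $(n-1)$-truncated fibres, so it is injective on $\pi_k$ for $k\ge n$. Its target is $n$-truncated. It therefore suffices to show that the image $\sigma$ of an $n$-sphere in $\mathcal R(a,b)$ is constant. Say $\sigma$ lies over $f$.

The functor $\mathrm{Red}(\mathcal E)\to\mathcal R^+$ has $(n-1)$-connected fibres on mapping spaces, so $n$-spheres lift along it. Lemma 2.4 and its dual give spheres $\lambda,\lambda'$ with
$$\sigma=\lambda f=f\lambda'.$$
Let $\lambda$ lie over $u$, so that $uf=f$, and let $e=u^N$ be an idempotent power. Then $ef=f$, and the second expression for $\sigma$ gives $e\sigma=\sigma$. The first expression now gives
$$\sigma=e\lambda f=e(\lambda u^{N-1})e\,f.$$
The sphere $\lambda u^{N-1}$ lies over $e$, so $\sigma$ is constant by Lemma 1.6. ∎

## 3. Detecting maps

We now develop the tools for the converse.

**Definition 3.1.** A map of spaces $Y\to Z$ is *detecting* if, for every field $k$ and every map $Z'\to Z$, each homogeneous class in the kernel of
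$$H^*(Z';k)\to H^*(Z'\times_ZY;k)$$
is nilpotent.

Detecting maps are closed under composition and base change.

### 3.1 A nilpotence theorem

Call an $\infty$-category $\mathcal P$ *split-finite* if $h\mathcal P$ is equivalent to a finite category in which idempotents split. This property passes to opposites, to finite products, and to full subcategories closed under retracts.

**Lemma 3.2.** *If $\mathcal P$ is split-finite and $\mathcal P'\to\mathcal P$ is a left or right fibration with $\pi$-finite fibres, then $\mathcal P'$ is split-finite.*

*Proof.* There are finitely many classes of objects. Each mapping space of $\mathcal P'$ is a fibre of a map from a mapping space of $\mathcal P$ to a $\pi$-finite space, so it has finitely many components.

Let $\tilde e$ be an idempotent of $h\mathcal P'$ over $e=ir$, where $ri=\mathrm{id}$. Factorizations lift along left and right fibrations, so $\tilde e=\tilde\imath\tilde r$ with $\tilde\imath,\tilde r$ over $i,r$. The morphism $\theta=\tilde r\tilde\imath$ lies over an identity, so it is invertible. Since $\theta^3=\theta^2$, it is the identity. ∎

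**Theorem 3.3.** *Let $\mathcal P$ be split-finite, and let $\Phi$ be any presheaf of spaces on $\mathcal P$. Then $\operatorname{colim}_{\mathcal P^\simeq}\Phi\to\operatorname{colim}_{\mathcal P^{\mathrm{op}}}\Phi$ is detecting. In particular, $\mathcal P^\simeq\to|\mathcal P|$ is detecting.*

*Proof.* Colimits of spaces are universal, so a base change of this map is the same map for another presheaf. It thus suffices to show that a class $\xi\in H^d(\operatorname{colim}\Phi;k)$ which vanishes over $\mathcal P^\simeq$ is nilpotent.

We work in $\mathrm{Fun}(\mathcal P,\mathrm D(k))$ with its pointwise tensor product and homological $t$-structure. Let $\mathbf 1$ be the unit, and let $R=C^*(\Phi;k)$ be the cochain algebra. Then $R$ is coconnective, and $\xi$ is a morphism $\mathbf 1\to R[d]$.

We induct on the number of classes of objects. Since $h\mathcal P$ is finite, objects which are retracts of each other are equivalent. We can therefore choose an object $c$ which is not a retract of any inequivalent object. Let $j\colon\mathcal P'\subset\mathcal P$ be the full subcategory on the objects inequivalent to $c$. It is split-finite. After replacing $\xi$ by a power, we may assume $j^*\xi=0$.

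Now $\xi$ factors through the cofibre $Q$ of $j_!\mathbf 1\to\mathbf 1$, which is connective and vanishes on $\mathcal P'$. Since $R$ is coconnective, $\xi$ factors further as
$$\mathbf 1\to B\to R[d],\qquad B=\tau_{\le d}Q.$$
Hence $\xi^{N+1}$ factors through $B\otimes\xi^N\colon B\to B\otimes R[Nd]$. It suffices to show that $\xi$ acts nilpotently on the $R$-module $B\otimes R$. This property of $B$ is closed under shifts and extensions. We may therefore assume that $B$ is a functor $h\mathcal P\to\mathrm{Vect}_k$ which vanishes on $\mathcal P'$.

Let $\mathfrak m$ be the ideal of non-units in the finite monoid $h\mathcal P(c,c)$. In a product of more than $|\mathfrak m|$ elements of $\mathfrak m$, two initial segments agree, say $a=au$ with $u\in\mathfrak m$. Then $a=ae$ for an idempotent power $e$ of $u$. This idempotent splits through $\mathcal P'$, so the product acts on $B(c)$ as zero. Filtering $B$ by the powers of $\mathfrak m$, we may assume that $\mathfrak m$ itself acts as zero.

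Let $T$ be the functor from $\mathcal P$ to pointed sets with $T(c)=S^0$ and $T|_{\mathcal P'}=*$, on which automorphisms of $c$ act as the identity and $\mathfrak m$ acts by the constant map. It is well defined by the choice of $c$. Let $S$ be its reduced linearization. Then $B\simeq B\otimes S$, so it is enough to prove $S\otimes\xi=0$.

Put $X=\mathcal P(c,-)_{h\mathrm{Aut}(c)}$. The functor $k[X]$ is the left Kan extension of the unit from $B\mathrm{Aut}(c)$. By hypothesis, $\xi$ therefore vanishes on $k[X]\to\mathbf 1$. It remains to split $S\otimes k[X]\to S$, which is the linearization of
$$T\wedge X_+\to T.$$
Inside $(T\wedge X_+)(c)=X(c)_+$, take the base point together with the contractible component $\mathrm{Aut}(c)_{h\mathrm{Aut}(c)}$. Automorphisms preserve these two components, and $\mathfrak m$ sends everything to the base point. They therefore define a subfunctor, and it maps to $T$ by an equivalence. This gives the required section. ∎

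### 3.2 The arrows of a finite $n$-category

The mapping spaces of $\tau\mathbb A$ need not be $\pi$-finite. We will show that, after completion, its space of arrows is nonetheless detected by a $\pi$-finite $n$-type.

Call every space *Karoubian*. For $k\ge1$, call an $(\infty,k)$-category *Karoubian* if its hom-objects are Karoubian and its underlying $\infty$-category is idempotent complete. By induction, this property passes to retracts.

**Construction 3.4.** We define a finite-product-preserving functor $K$ with Karoubian values, together with natural functors $\mathbb A\to K\mathbb A$. On spaces, $K$ is the identity. Given an $(\infty,k)$-category, first apply $K$ to its hom-objects. Then pass to the retracts of representables in enriched presheaves [Hi2].

The second step is the reflection onto enriched $\infty$-categories with idempotent complete underlying $\infty$-category. Its unit is characterized as a fully faithful functor into such a category, with every object a retract of one in the image. Hence it preserves finite products.

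By Lemmas 1.2 and 1.3, $K$ preserves finite $n$-categories. The functor $\tau\mathbb A\to\tau K\mathbb A$ is fully faithful, and every object of its target is a retract of one in its image. Consequently $|\mathbb A|\simeq|K\mathbb A|$. These last two assertions follow together by induction on $k$.

**Lemma 3.5.** *Let $\mathbb M$ be a Karoubian finite $k$-category with a monoidal structure in which every object is invertible. Then $\mathbb M$ is a space.*

*Proof.* We induct on $k$, the case $k=0$ being trivial. We work in the homotopy category of the underlying $\infty$-category, where idempotents split by Lemma 1.3.

Every object is invertible, so it has exactly as many endomorphisms as the unit $1$. A proper retract of $1$ would have fewer. Hence $1$ has no nontrivial idempotent, and all its endomorphisms are invertible. By the inductive hypothesis, $\mathbb M(1,1)$ is a space.

Let $\alpha\colon1\to w$ be a morphism, and choose $N\ge1$ with $w^{\otimes N}\simeq1$. The composite $1\to w\to\cdots\to w^{\otimes N}$ of the morphisms $w^{\otimes i}\otimes\alpha$ is invertible. So $\alpha$ has a left inverse and $w^{\otimes(N-1)}\otimes\alpha$ has a right inverse. Hence $\alpha$ is invertible.

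Tensoring with objects now shows that all 1-morphisms are invertible, and that every nonempty hom-object is equivalent to $\mathbb M(1,1)$. ∎

**Proposition 3.6.** *Let $\mathbb A$ be a Karoubian finite $n$-category, with $n\ge1$, and put $\mathcal C=\tau\mathbb A$.*

1. *$\mathcal C$ is split-finite.*
2. *$\mathcal C^\simeq$ is a $\pi$-finite $n$-type.*
3. *There is a detecting map from a $\pi$-finite $n$-type to $\mathrm{Map}([1],\mathcal C)$.*

*Proof.* Let $h\mathbb A$ be the homotopy category of the underlying $\infty$-category. It is finite and its idempotents split. The functor $h\mathbb A\to h\mathcal C$ is full and essentially surjective.

(1) Lift an idempotent of $h\mathcal C$ to $h\mathbb A$, pass to an idempotent power, and split it.

(2) Call $c\in\mathbb A$ *rigid* if every endomorphism of $c$ which is invertible in $\mathcal C$ is invertible in $\mathbb A$. If $f$ violates this condition, an idempotent power of $f$ splits through a proper retract of $c$ which is equivalent to $c$ in $\mathcal C$. Iterating, we see that every object of $\mathcal C$ is equivalent to a rigid one.

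For rigid $c$, apply Lemma 3.5 to the union of those components of $\mathbb A(c,c)$ which are invertible in $\mathcal C$. This gives $\mathrm{Aut}_{\mathbb A}(c)\simeq\mathrm{Aut}_{\mathcal C}(c)$. So some union of components $X\subset\mathbb A^\simeq$ maps to $\mathcal C^\simeq$ by an equivalence.

(3) We have $\mathrm{Map}([1],\mathcal C)\simeq|\mathbb B|$, where $\mathbb B=\operatorname{colim}_{X\times X}\mathbb A(-,-)$. By Lemma 1.2(3), $\mathbb B$ is a finite $n$-category. Apply (1) and (2) to $K\mathbb B$. Theorem 3.3 then shows that $(\tau K\mathbb B)^\simeq\to|K\mathbb B|\simeq|\mathbb B|$ is the required map. ∎

### 3.3 Lifting spheres

In this subsection cohomology has coefficients in $\mathbb F_p$, and $V$ is an elementary abelian $p$-group. We use two results on unstable algebras over the Steenrod algebra.

* **(L1)** Let $Y$ be connected and nilpotent, with finite fundamental group and cohomology of finite type. Then every map of unstable algebras $H^*Y\to H^*BV$ is induced by a map $BV\to Y$ [La, §3.1].
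* **(L2)** If the kernel of a map of unstable algebras $A\to A'$ consists of nilpotent elements, then every map of unstable algebras $A\to H^*BV$ extends to $A'$ ([HLS, Part II]; see also [Sc, Chapter 3]).

**Proposition 3.7.** *Let $Y\to X$ be a detecting map of $\pi$-finite spaces, where $X$ is $m$-truncated and $m\ge2$. Then every non-constant $p$-torsion $m$-sphere in $X$ is the image of a $p$-torsion $m$-sphere in $Y$.*

*Proof.* Since $X$ is $m$-truncated, the sphere extends to a map $K(\mathbb Z/p,m)\to X$. After base change we may assume $X=K(\mathbb Z/p,m)$. The map is then a class $y\in H^m(Y)$, and the kernel of $H^*X\to H^*Y$ consists of nilpotent elements. Suppose, for a contradiction, that at every base point the induced map $\lambda\colon\pi_mY\to\mathbb Z/p$ vanishes on the elements of order $p$.

Replace each component of $Y$ by the covering associated with a Sylow $p$-subgroup of its fundamental group. This is injective on cohomology. Then $p$-complete fibrewise over the first Postnikov stage, which leaves cohomology unchanged. Both assumptions persist. All homotopy groups of $Y$ are now $p$-groups, so its components are nilpotent. By (L1) and (L2),
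$$\text{every class in }H^m(BV)\text{ has the form }\varphi^*y\text{ for some }\varphi\colon BV\to Y.\tag{3.1}$$

We count these classes as $r=\dim V$ grows. Put $h_k(r)=\dim H^k(BV)=\binom{r+k-1}{k}$. For a $V$-module $M$ of finite $p$-power order, all composition factors are trivial, so $|H^k(V;M)|\le|M|^{h_k(r)}$. Climbing the Postnikov tower, we find at most $p^{O(r^{m-1})}$ homotopy classes $\psi\colon BV\to\tau_{\le m-1}Y$.

Fix $\psi$, and let $V'\subset V$ be its kernel on fundamental groups. The codimension of $V'$ is at most a constant $c$ depending only on $Y$. Two lifts $\varphi,\varphi'$ of $\psi$ have a primary difference $\delta\in H^m(V;\pi_mY)$, and
$$\varphi^*y-\varphi'^*y=\lambda_*\delta.$$
Since $\lambda$ vanishes on elements of order $p$, it lifts to a homomorphism to $\mathbb Z/p^2$. The coefficients are untwisted on $V'$, so the restriction of $\lambda_*\delta$ to $V'$ is killed by the Bockstein $\beta$.

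In positive degrees, $\ker\beta=\operatorname{im}\beta$ on $H^*(BV')$. Hence the classes $\lambda_*\delta$ lie in a subspace of dimension at most
$$\big(h_m(r)-h_m(r-c)\big)+h_{m-1}(r)=O(r^{m-1}).$$
Altogether there are at most $p^{O(r^{m-1})}$ classes $\varphi^*y$. Since $h_m(r)\ge r^m/m!$, this contradicts (3.1). ∎

## 4. The main theorem

We prove Theorem I in the following stronger form. We write $\mathcal S$ for the $\infty$-category of spaces.

**Theorem 4.1.** *Let $n\ge1$, and let $\mathcal E$ be a $\pi$-finite $\infty$-category. The following are equivalent.*

1. *$\mathcal E$ is $n$-admissible.*
2. *There is a universal localization from a finite $(n,1)$-category to $\mathcal E$.*
3. *$\mathcal E\simeq L_W(\mathbb A^\dagger)$ for a finite marked $n$-category $\mathbb A^\dagger$.*
4. *There are a finite $n$-category $\mathbb A$ and a functor $F\colon\tau\mathbb A\to\mathcal E$ such that $F^*\colon\mathrm{Fun}(\mathcal E,\mathcal S)\to\mathrm{Fun}(\tau\mathbb A,\mathcal S)$ is fully faithful.*

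*Proof.* The implication (1)⇒(2) is Theorem 2.1. The implications (2)⇒(3)⇒(4) follow from the universal property of localization.

Assume (4). Adjoining retracts does not change $\infty$-categories of functors to $\mathcal S$. We may therefore assume that $\mathcal E$ is idempotent complete and that $\mathbb A$ is Karoubian. Put $\mathcal C=\tau\mathbb A$.

For $x,y\in\mathcal E$, let
$$\mathcal D(x,y)=\mathcal E_{x/}\times_{\mathcal E}\mathcal C\times_{\mathcal E}\mathcal E_{/y}$$
be the $\infty$-category of diagrams $x\xrightarrow{u}Fc\xrightarrow{v}y$. It is split-finite by Lemma 3.2. The counit $F_!F^*\to\mathrm{id}$ is an equivalence. Applying it to $\mathcal E(x,-)$ and evaluating at $y$ shows that composition induces an equivalence
$$|\mathcal D(x,y)|\simeq\mathcal E(x,y).\tag{4.1}$$

**Step 1: the space $\mathcal E^\simeq$ is $n$-truncated.** Let $X=B\mathrm{Aut}(z)$ be a component, and suppose that its highest nonzero homotopy group lies in degree $m>n$.

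Let $\mathcal D$ be the $\infty$-category of diagrams $z_1\xrightarrow{u}Fc\xrightarrow{v}z_2$, with $z_1,z_2\in X$ and $c\in\mathcal C$, such that $vu$ is an equivalence. It is a union of components of the fibre product of a left and a right fibration over $\mathcal C$, both with $\pi$-finite fibres. So $\mathcal D$ is split-finite, and $\mathcal D^\simeq$ is $\pi$-finite by Proposition 3.6(2). By (4.1), the projection to $z_1$ induces an equivalence $|\mathcal D|\simeq X$.

By Theorem 3.3 and Proposition 3.7, some non-constant $m$-sphere in $X$ lifts to $\mathcal D^\simeq$. Since $\mathcal C^\simeq$ is an $n$-type, the lift can be deformed into the fibre over a single object $c$. The sphere therefore lifts to the space $U$ of morphisms $z_1\to Fc$ with $z_1\in X$, in the component of a split monomorphism $u$.

The fibration $U\to X$ has fibre $\mathcal E(z,Fc)$. Up to inversion, its boundary map
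$$\pi_mX=\pi_{m-1}\mathrm{Aut}(z)\to\pi_{m-1}(\mathcal E(z,Fc),u)$$
is composition with $u$. This is injective because $u$ has a retraction. Hence $\pi_m(U,u)\to\pi_mX$ is zero, a contradiction.

**Step 2: choice of a morphism.** It remains to show that the mapping spaces are $n$-truncated. Let $\mathcal E'\subset\mathcal E$ be the full subcategory on the essential image of $F$. By (4.1) applied to identities, every object of $\mathcal E$ is a retract of an object of $\mathcal E'$. It thus suffices to treat $\mathcal E'$.

Suppose that the highest nonzero homotopy group among the mapping spaces of $\mathcal E'$ lies in degree $m>n$. Let $p$ be a prime dividing the order of one such group. By Step 1, all groups $\pi_m\mathrm{Aut}(z)$ vanish.

Given a composable word $f_k\cdots f_1$ in $h\mathcal E'$, call the letter $f_i$ *active* if substituting for it some $p$-torsion $m$-sphere over $f_i$ produces a non-constant sphere. Some word of length one has an active letter.

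We claim that the number of active letters in a word is bounded. Cut the word into blocks containing one active letter each. Colour each pair of cut points by the composite between them, taken in a finite skeleton of $h\mathcal E'$. If there are enough blocks, Ramsey's theorem gives four cut points all of whose pairs have the same colour $e$. Then $e$ is idempotent, and the word contains a factor $e\cdot e\cdot e$ with an active letter inside the middle term. This contradicts Lemma 1.6, and the claim follows.

Choose a word with the largest possible number of active letters, and let $g\colon x\to y$ be one of them. Write the word as $a\,g\,b$, where $a$ and $b$ are subwords. If $g=vu$ in $h\mathcal E'$, the active letters of $a$ and $b$ remain active in $a\,v\,u\,b$. By maximality,
$$u\text{ and }v\text{ are not both active in }a\,v\,u\,b.\tag{4.2}$$

**Step 3: cutting the category of factorizations.** Let $X\subset\mathcal E(x,y)$ now be the component of $g$, and let $\mathcal D\subset\mathcal D(x,y)$ be its preimage. Then $|\mathcal D|\simeq X$. Let $\mathcal D_1\subset\mathcal D$ be the full subcategory of diagrams $(c,u,v)$ for which $u$ is active in $a\,v\,u\,b$. Let $\mathcal D_0$ be its complement.

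There are no morphisms from $\mathcal D_1$ to $\mathcal D_0$. Indeed, let $t\colon(c,u,v)\to(c',u',v')$ be a morphism. If a sphere $\sigma$ shows that $u$ is active, then $F(t)\sigma$ shows that $u'$ is active.

It follows that $\mathcal D_0$ and $\mathcal D_1$ are closed under retracts, hence split-finite. It also follows that
$$X\simeq|\mathcal D_0|\sqcup_Z|\mathcal D_1|,\qquad Z=\operatorname*{colim}_{\mathcal D_0^{\mathrm{op}}\times\mathcal D_1}\mathrm{Map}_{\mathcal D}(-,-).\tag{4.3}$$
To see this, let $P_0$ be the subterminal presheaf supported on $\mathcal D_0$. Let $P_1$ be the left Kan extension of the terminal presheaf on $\mathcal D_1$. The pushout $P_0\sqcup_{P_0\times P_1}P_1$ is pointwise contractible, and taking its colimit gives (4.3).

Both maps $|\mathcal D_i|\to X$ have sections. For $i=0$, choose an equivalence $u\colon x\simeq Fc$ and send $f$ to $(c,u,fu^{-1})$. Here $u$ is inactive because $\pi_m\mathrm{Aut}(x)=0$. For $i=1$, choose an equivalence $v\colon Fc'\simeq y$ and send $f$ to $(c',v^{-1}f,v)$. This lands in $\mathcal D_1$ because $g$ is active.

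We deduce that $Z\to X$ is detecting. Suppose $\xi\in H^*(X)$ vanishes on $Z$. By Mayer–Vietoris, some $\zeta\in H^*(X)$ agrees with $\xi$ on $|\mathcal D_0|$ and vanishes on $|\mathcal D_1|$. The two sections give $\zeta=\xi$ and $\zeta=0$, so $\xi=0$. The pushout and the sections survive every base change, so the same argument applies there.

**Step 4: the contradiction.** Let $Z_0$ be the space of morphisms from objects of $\mathcal D_0$ to objects of $\mathcal D_1$. By Theorem 3.3, the map $Z_0\to Z$ is detecting. The fibre of $Z_0\to\mathrm{Map}([1],\mathcal C)$ over $t\colon c\to c'$ is a union of components of
$$\mathcal E(x,Fc)\times\mathcal E(Fc',y).$$

Let $Y_0\to\mathrm{Map}([1],\mathcal C)$ be a detecting map from a $\pi$-finite $n$-type, as in Proposition 3.6(3). Put $Y=Y_0\times_{\mathrm{Map}([1],\mathcal C)}Z_0$. Then $Y$ is $\pi$-finite, and the composite
$$Y\to Z_0\to Z\to X$$
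is detecting.

Choose a $p$-torsion $m$-sphere $\sigma$ over $g$ such that $a\sigma b$ is non-constant. By Proposition 3.7 it lifts to a $p$-torsion sphere in $Y$. Since $m>n$, the inclusions of the fibres of $Y\to Y_0$ induce isomorphisms on $\pi_m$. Hence
$$\sigma=\sigma_v\,F(t)\,\sigma_u,$$
where $\sigma_u,\sigma_v$ are $p$-torsion spheres over morphisms $u,v$, and
$$t\colon(c,u,vF(t))\to(c',F(t)u,v)$$
is a morphism from $\mathcal D_0$ to $\mathcal D_1$.

The source of $t$ lies in $\mathcal D_0$, so $a\,v\,F(t)\,\sigma_u\,b$ is constant. The target lies in $\mathcal D_1$, so by (4.2) the sphere $a\,\sigma_v\,F(t)\,u\,b$ is constant. In $\pi_m$, the class of $a\sigma b$ is the sum of these two classes. So $a\sigma b$ is constant, which is the desired contradiction. ∎

We turn to Theorem II. Let $\mathcal M_n$ be the $\infty$-category of finite marked $n$-categories with $\pi$-finite localization, and functors preserving the markings. Let $\mathcal T_n\subset\mathrm{Cat}_\infty$ be the full subcategory of $n$-admissible $\infty$-categories.

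**Theorem 4.2.** *The functor $L_W\colon\mathcal M_n\to\mathcal T_n$ is a universal localization. The same holds for its restriction to marked $(n,1)$-categories.*

*Proof.* By Theorem 4.1 the functor takes values in $\mathcal T_n$. We verify the hypothesis of Lemma 1.9.

Fix a chain $\mathcal E_0\to\cdots\to\mathcal E_k$ in $\mathcal T_n$. Its $\infty$-category of lifts $\mathcal L$ consists of the chains $\mathbb A^\dagger_\bullet$ of finite marked $n$-categories, equipped with a map to $\mathcal E_\bullet$ which exhibits each $\mathcal E_i$ as $L_W(\mathbb A_i^\dagger)$.

Choose $\mathcal R'_i\to\mathcal E_i$ as in Theorem 2.1. By descending induction, define
$$\mathcal R_k=\mathcal R_k',\qquad\mathcal R_i=\mathcal R'_i\times_{\mathcal E_{i+1}}\mathcal R_{i+1}.$$
Each $\mathcal E_i$ is a finite $(n+1)$-category, so each $\mathcal R_i$ is a finite $(n,1)$-category by Lemma 1.2(4). Each functor $\mathcal R_i\to\mathcal R'_i\to\mathcal E_i$ is a universal localization. Marking the morphisms which it inverts, we obtain an object $\mathcal R_\bullet$ of $\mathcal L$.

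By Lemmas 1.2(4) and 1.11, the assignment $\mathbb A_\bullet\mapsto\mathbb A_\bullet\times_{\mathcal E_\bullet}\mathcal R_\bullet$ is an endofunctor of $\mathcal L$. The two projections are natural transformations from it to the identity and to a constant functor. Hence $\mathcal L$ is weakly contractible.

This endofunctor preserves $(n,1)$-categories, which gives the second statement. ∎

## 5. Corollaries and applications

Theorem III is the case $n=1$ of Theorem 4.1, combined with Lemma 1.6. By Remark 1.8, the case $n=2$ reads as follows.

**Corollary 5.1.** *A $\pi$-finite $\infty$-category is the localization of a strict marked 2-category with finitely many cells if and only if its mapping spaces are 2-types and $e\sigma e$ is constant for every 2-sphere $\sigma$ over an idempotent $e$. In that case the 2-category can be chosen with all 2-morphisms invertible.*

**Example 5.2.** Let $X$ be a $\pi$-finite space. Let $\mathcal E_X$ have one object, with endomorphism space $\{1\}\sqcup X\sqcup\{0\}$, where every product of two non-identity elements is $0$. Its classifying space is contractible, and so are the automorphism spaces in its idempotent completion.

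By Theorem 4.1, $\mathcal E_X$ is the localization of a finite marked $n$-category exactly when $X$ is an $n$-type. Thus $\mathcal E_{BG}$ is presented by a finite marked category for every finite group $G$. On the other hand, $\mathcal E_{K(\mathbb Z/2,2)}$ is presented by a finite strict marked 2-category, but by no finite marked category. The $\infty$-categories $\mathcal E_{K(\mathbb Z/2,n)}$ separate all the higher levels in the same way.

**Example 5.3.** The answer depends on more than the mapping spaces and the homotopy category. Adjoin a unit to $B\mathbb Z/2$, using either the multiplication $kk'=k$ or the group law. The two resulting one-object $\infty$-categories have the same mapping space and the same homotopy category. By Theorem III, the first is the localization of a finite marked category and the second is not.

In the next result, the localization of $\mathbb A^\dagger$ need not be $\pi$-finite.

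**Corollary 5.4 (Finite approximation).** *Let $\mathcal E$ be $n$-admissible. There is a finite marked $(n,1)$-category $\mathcal R^\dagger$ with localization $\mathcal E$ and the following property. For every finite marked $n$-category $\mathbb A^\dagger$, every functor $L_W(\mathbb A^\dagger)\to\mathcal E$ is presented by a span of finite marked $n$-categories*
$$\mathbb A^\dagger\xleftarrow{\;q\;}\mathbb B^\dagger\longrightarrow\mathcal R^\dagger$$
*in which $q$ induces an equivalence on localizations.*

*For $n=1$, the functor $q$ satisfies the hypotheses of Theorem A$^\dagger$: for every $a\in\mathbb A$ there is a marked morphism $a\to q(b)$, and every such morphism is initial in $L_W(\mathbb B^\dagger_{a/})$.*

*Proof.* Take $\mathcal R$ from Theorem 2.1, marked by the morphisms inverted in $\mathcal E$, and put $\mathbb B=\mathbb A\times_{\mathcal E}\mathcal R$. The first claim follows from Lemmas 1.2(4) and 1.11.

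Let $n=1$. The functor $q$ is essentially surjective, which provides the marked morphism. Moreover $\mathbb B_{a/}=\mathbb A_{a/}\times_{\mathcal E}\mathcal R$, so $L_W(\mathbb B^\dagger_{a/})\simeq L_W(\mathbb A^\dagger_{a/})$ by Lemma 1.11. In the latter, every marked morphism out of $a$ is equivalent to the initial object $\mathrm{id}_a$. ∎

Localizations are cofinal and coinitial [Ci, Proposition 7.1.10], so Theorem 2.1 also has a consequence for colimits.

**Corollary 5.5.** *An $\infty$-category which admits colimits indexed by finite $(n,1)$-categories admits colimits indexed by all $n$-admissible $\infty$-categories. A functor out of it which preserves the former preserves the latter. The same holds for limits.*

## 6. Two open problems

Our results concern $\pi$-finite localizations. We do not characterize arbitrary localizations of finite marked $n$-categories. In the $\pi$-finite case, Theorem 4.1 shows that non-invertible higher cells give no additional presentations, and we expect this in general.

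**Conjecture 6.1.** *Every localization of a finite marked $n$-category is the localization of a finite marked $(n,1)$-category.*

The second problem concerns cofinality. Admissibility is sufficient for $\mathcal E$ to receive a cofinal functor from a finite $(n,1)$-category. It is not necessary, as any $\mathcal E$ with a terminal object receives one from the point. The proof of Theorem 4.1 uses factorizations on both sides of a morphism, whereas cofinality controls only one side.

**Question 6.2.** Which $\pi$-finite $\infty$-categories receive a cofinal functor from a finite $(n,1)$-category?
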